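\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{\bf Tachyons, Inhomogeneities and the Big Brake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, without any symmetry assumption, the cosmological models in which a tachyon turns into a pseudo-tachyon at a simple zero of its squared potential. In a Friedmann universe this transition is regular and opens the way to a big brake. We first prove that the arrival at the transition is nonlinearly stable: an open set of smooth initial data on the three-torus reaches it with smooth metric and bounded curvature. We then show that the continuation beyond it is unique whenever it exists. Our main result is that generically it does not exist. Outside a meagre set of smooth data, the full Einstein equations have no $C^3$ continuation across any piece of the transition hypersurface, for any time. A generic universe close to a big brake trajectory thus ends its classical evolution before the big brake, at finite curvature. We also show that every smooth solution can be continued if the tachyon is instead reflected at the zero of its potential.
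\end{abstract}
\maketitle

\section{Introduction}

The accelerated expansion of the universe \cite{accel} has motivated the study of many fields with negative pressure, among them the tachyon described by Sen's action \cite{Sen}. Gorini, Kamenshchik, Moschella and Pasquier \cite{GKMP} found a tachyon model whose flat Friedmann solutions have two very different fates. Some approach de Sitter space. Others reach, in a finite time, a corner of the phase space where the potential and the kinetic factor vanish together. These can be continued uniquely into a phase of positive pressure, now called the pseudo-tachyon phase, and they end in a big brake, where the expansion stops with infinite deceleration. Evolutions of the second kind are compatible with observations \cite{SN,KG}. The crossing of the big brake and its quantum aspects have been studied in detail \cite{cross,review}.

All these histories pass through the corner. One is therefore led to ask whether a universe which is not exactly homogeneous can pass through it too.

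The available evidence points both ways. Individual perturbation modes typically stay bounded at sudden singularities \cite{BL}, and near such a singularity there are formal series with the maximal number of free functions, if no equation of state is imposed \cite{BCT}. Linear modes at the corner were examined in \cite{GK}. On the other hand, Keresztes and Gergely \cite{KG}, in the work closest to ours, observed that the pseudo-tachyon has a negative squared speed of sound. They used the resulting linear instability to discard the evolutions with a pseudo-tachyon past. Similar changes of type have been found numerically in spherically symmetric scalar-tensor gravity \cite{num}.

The growth of linear modes does not decide whether nonlinear solutions exist, and neither does the general theory. Lerner, Nguyen and Texier \cite{LNT} proved that a loss of hyperbolicity excludes a H\"older continuous flow, which leaves existence open. The non-existence theorems for systems of M\'etivier \cite{Met} and of Ndoumajoud and Texier \cite{NT} concern data of finite Sobolev regularity, in a restricted range. Speck \cite{Speck} proved the stable degeneration of hyperbolicity for a model wave equation, up to the moment of degeneration.

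In this paper we answer the question for the full Einstein equations, with infinitely differentiable data satisfying the constraints, and for every potential whose square has a simple zero. Two conclusions of \cite{GKMP}, the regular arrival at the corner and the uniqueness of the continuation, turn out to hold with no symmetry. The existence of the continuation, instead, holds only for an exceptional set of data. To our knowledge none of these three statements was previously known.

The paper is organized as follows. In Sec.~II we write the field equations and state the results. In Sec.~III we follow the evolution up to the transition. Sec.~IV contains two weighted inequalities, which we use in Sec.~V to compare solutions beyond the transition. In Sec.~VI we derive the obstruction to the crossing, and in Sec.~VII we return to the model of \cite{GKMP}. The last section discusses what may replace the crossing.

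\section{The field equations}

We use the signature $(-+++)$, put $8\pi G/3=1$ and write $X=-g^{\mu\nu}\partial_\mu T\partial_\nu T$. The tachyon and the pseudo-tachyon have the Lagrangians $-V(T)\sqrt{1-X}$ and $W(T)\sqrt{X-1}$. With $U=V^2$ in the first case and $U=-W^2$ in the second, both are described by
\begin{equation}
G_{\mu\nu}=3\left(\varepsilon\,\partial_\mu T\partial_\nu T+p\,g_{\mu\nu}\right),\qquad
p=-\frac{U(T)}{\varepsilon},\qquad \varepsilon^2(1-X)=U(T),
\label{field}
\end{equation}
where $\varepsilon>0$ is the energy density. Where $dT\neq0$, the Bianchi identity implies the equation of motion $\nabla_\mu(\varepsilon\nabla^\mu T)=U'/(2\varepsilon)$. The squared speed of sound is $1-X=U/\varepsilon^2$. We assume only that $U$ is smooth and that
\begin{equation}
U>0\ \ {\rm on}\ \ [T_0,T_*),\qquad U(T_*)=0,\qquad U'(T_*)<0 .
\label{zero}
\end{equation}

At the transition $X=1$, so the field itself can serve as time:
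\begin{equation}
ds^2=-N^2dT^2+\gamma_{ij}dx^idx^j,\qquad N=(1-U/\varepsilon^2)^{-1/2},\qquad \varepsilon^2>U.
\label{gauge}
\end{equation}
Space is the torus $\Sigma=(\mathbb R/2\pi\mathbb Z)^3$. Let $K=\partial_T\gamma/(2N)$ be the extrinsic curvature and $\theta$ its trace, and let $D$ and $R$ be the connection and the scalar curvature of $\gamma$. The constraints are
\begin{equation}
D^jK_{ij}=D_i\theta,\qquad 6\varepsilon=R+\theta^2-K_{ij}K^{ij}.
\label{constraints}
\end{equation}
They do not contain $U$, and the second one just defines $\varepsilon$.

We denote by $\mathcal C$ the set of smooth data $(\gamma,K)$ on $\Sigma$ which satisfy (\ref{constraints}) with $\varepsilon>0$, endowed with the $C^\infty$ topology. It is locally closed in a Fr\'echet space and hence completely metrizable. A subset is {\em meagre} if it is a countable union of nowhere dense sets. By Baire's theorem its complement is dense, and we call the elements of the complement generic.

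A {\em development} is a smooth solution of (\ref{field}) of the form (\ref{gauge}) on $J\times\Sigma$, where $J$ is an interval; smoothness includes the endpoints that belong to $J$. A {\em continuation} of a datum given at $T_*$ is a solution of the same form on $[T_*,T_*+t_1]\times\mathcal B$ which induces that datum, with $\gamma$ and $\varepsilon$ of class $C^3$. Here $\mathcal B$ is a closed ball or the whole of $\Sigma$, $t_1>0$, and $U<0$ on $(T_*,T_*+t_1]$.

The choice of coordinates is no restriction. Suppose that a solution extends across a point of $T=T_*$ with $g$ and $T$ of class $C^5$. Transporting the spatial coordinates along the normals to the level sets of $T$ then gives a continuation in the above sense.

We shall prove the following statements.

\begin{enumerate}
\item[(A)] {\em A datum at $T_0$ has at most one development on $[T_0,T_*]$. The set $\mathcal O$ of data which have one is open in $\mathcal C$. The evolution map $\Phi$ from $T_0$ to $T_*$ is a homeomorphism of $\mathcal O$ onto an open subset of $\mathcal C$. Moreover, every datum given at $T_*$ has a unique development on some interval $[T_*-\ell_0,T_*]$ with $\ell_0>0$.}
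\item[(B)] {\em Two continuations of the same datum on $[T_*,T_*+t_1]\times\Sigma$ coincide.}
\item[(C)] {\em The data at $T_*$ which have a continuation over some ball, for some $t_1>0$, form a meagre subset of $\mathcal C$. Consequently, the development of a generic element of $\mathcal O$ cannot be continued across any point of $T=T_*$.}
\end{enumerate}

We work with an orthonormal frame and the Weyl tensor, following the idea of Friedrich's formulation of the Einstein--Euler equations \cite{Friedrich}. On the initial slice let $e_a=e_a^i\partial_i$, $a=1,2,3$, be obtained from the coordinate basis by the Gram--Schmidt process, and propagate it by Eq.~(\ref{e}) below. Define
\begin{eqnarray}
&&r=\ln\varepsilon,\qquad b_a=e_ar,\qquad [e_a,e_b]=\Gamma_{abc}e_c,\nonumber\\
&&E_{ab}=R_{ab}+\theta K_{ab}-K_{ac}K_{cb}-2\varepsilon\delta_{ab},\qquad B={\rm curl}\,K,
\label{variables}
\end{eqnarray}
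where $({\rm curl}\,S)_{ab}=\epsilon_{cd(a}D^cS_{b)}{}^d$. The tensors $E$ and $B$ are the electric and magnetic parts of the Weyl tensor. The matter is an irrotational perfect fluid, for which the standard covariant equations \cite{EvE} read, in frame components,
\begin{eqnarray}
&&\partial_Te_a^i=-NK_{ab}e_b^i,\qquad \partial_Tr=-\theta/N,\label{e}\\
&&\partial_TK_{ab}=D_aD_bN-N\left[K_{ac}K_{cb}+E_{ab}+\tfrac12(\varepsilon+3p)\delta_{ab}\right],\label{K}\\
&&\partial_TE=N^{-1}{\rm curl}(N^2B)-N\left[\theta E-3(\hat KE)^{\rm tf}+\tfrac32(\varepsilon+p)\hat K\right],\label{E}\\
&&\partial_TB=-N^{-1}{\rm curl}(N^2E)-N\left[\theta B-3(\hat KB)^{\rm tf}\right].\label{B}
\end{eqnarray}
Here tf denotes the symmetric trace-free part and $\hat K=K^{\rm tf}$. From (\ref{gauge}) we have
\begin{equation}
e_aN=-UN^3e^{-2r}\,b_a .
\label{dN}
\end{equation}
The first constraint gives $D_aK_{bc}-D_bK_{ac}=\epsilon_{abd}B_{dc}$. Differentiating the definitions of $\Gamma$ and $b$, and using that constraint again, we obtain
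\begin{eqnarray}
&&\partial_T\Gamma_{abc}=-N\epsilon_{abd}B_{dc}+K_{ac}e_bN-K_{bc}e_aN+N(K*\Gamma)_{abc},\label{Gamma}\\
&&\partial_Tb_a=-N^{-1}D_cK_{ca}+\theta N^{-2}e_aN-NK_{ab}b_b,\label{b}
\end{eqnarray}
where $K*\Gamma$ is bilinear with constant coefficients.

Put $z=(e,\Gamma,r,K,E,B)$ and $w=(z,b)$. By (\ref{dN}), the principal part of $D_aD_bN$ is $-UN^3e^{-2r}e_{(a}b_{b)}$, and Eqs.~(\ref{e})--(\ref{b}) take the form
\begin{equation}
\partial_Tw=\mathcal A^i(U,z)\,\partial_iw+\mathcal F(U,w),
\label{system}
\end{equation}
with coefficients which are smooth for $e^{2r}>U$. We need three properties of this system, all visible in the equations.
\begin{enumerate}
\item[(i)] The matrices $\mathcal A^i$ are symmetric for the quadratic form which gives weight $1$ to the components of $z$ and weight $UN^4e^{-2r}$ to those of $b$.
\item[(ii)] In the equations for $z$, the variable $b$ and its derivatives appear only in terms containing a factor $U$.
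\item[(iii)] The equations for $(e,\Gamma,E,B)$ contain no derivatives of the other unknowns, and are symmetric hyperbolic for either sign of $U$.
\end{enumerate}
We use (\ref{system}) only to estimate solutions of (\ref{field}), so the converse implication is not needed.

\section{Reaching the boundary}

Where $U>0$, the field equations in harmonic coordinates form a system of quasilinear wave equations. Smooth data satisfying the constraints then have a smooth local development \cite{CB}. The difficulty is that the weight in (i) vanishes at $T_*$. In order to start from $T_*$ we shall replace $U$ by $U_\eta=U+\eta$ with $\eta>0$, which leaves the constraints unchanged.

Let $J=[T_0,T_*]$, let $T_s$ be either endpoint, and put $\ell=|T-T_s|$. Fix a smooth comparison field $\bar w$ on $J\times\Sigma$, with nondegenerate frame and $e^{2\bar r}>U$. Let
$\mathcal R=\partial_T\bar w-\mathcal A^i(U,\bar z)\partial_i\bar w-\mathcal F(U,\bar w)$
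be its residual. Let $w$ come from a development for $U_\eta$ on a subinterval of $J$ starting at $T_s$. Suppose that $0\le\eta\le\kappa$ and that $\|z-\bar z\|_{C^2}\le\kappa$ on each slice, where $\kappa>0$ is small and depends only on $\bar w$. We claim that, for every integer $m\ge4$,
\begin{eqnarray}
&&\|(z-\bar z)(T)\|_{H^m}\le\|(z-\bar z)(T_s)\|_{H^m}+C\,\nu_m\,\ell,\label{apriori}\\
&&\nu_m=\eta+\|(w-\bar w)(T_s)\|_{H^{m+1}}+\sup_J\|\mathcal R\|_{H^m},\nonumber
\end{eqnarray}
where $C$ depends only on $m$, $U$ and $\bar w$.

To prove this, put $d=w-\bar w$ and $\Delta=d-d(T_s)$. Since $b_a=e_ar$, the hypothesis bounds $w$, $d$ and $\Delta$ in $C^1$. We have $\partial_T\Delta=\mathcal A^i(U_\eta,z)\partial_i\Delta+\mathcal G$, where
\begin{equation}
\mathcal G=\mathcal A^i(U_\eta,z)\partial_id(T_s)+\left[\mathcal A^i(U_\eta,z)-\mathcal A^i(U,\bar z)\right]\partial_i\bar w
+\mathcal F(U_\eta,w)-\mathcal F(U,\bar w)-\mathcal R .
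\end{equation}
In the differences we first change $U$ into $U_\eta$ at fixed $\bar w$, which costs $O(\eta)$, and then change $\bar w$ into $w$. Moser's product and composition inequalities \cite{Taylor}, together with (ii), give for the $z$ and $b$ components
\begin{equation}
\|\mathcal G_z\|_{H^m}\le C\left(\|\Delta_z\|_{H^m}+U_\eta\|\Delta_b\|_{H^m}+\nu_m\right),\qquad
\|\mathcal G_b\|_{H^m}\le C\left(\|\Delta\|_{H^m}+\nu_m\right).
\end{equation}
For $|\alpha|\le m$ the commutators $[\partial^\alpha,\mathcal A^i]\partial_i\Delta$ obey the same bounds in $L^2$. This follows by applying
\[
\|[\partial^\alpha,\mathcal A]\partial\Delta\|_{L^2}\le C\left(\|\partial\mathcal A\|_\infty\|\Delta\|_{H^m}+\|\mathcal A\|_{H^m}\|\partial\Delta\|_\infty\right)
\]
to each block, since $\mathcal A^i$ does not depend on $b$ and the block acting on $\Delta_b$ has a factor $U_\eta$.

Now define
\begin{equation}
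y^2=\sum_{|\alpha|\le m}\int_\Sigma\left(|\partial^\alpha\Delta_z|^2+U_\eta N^4e^{-2r}|\partial^\alpha\Delta_b|^2\right)d^3x .
\end{equation}
We differentiate and use (i) to integrate the principal terms by parts. The time derivative of $N^4e^{-2r}$ is bounded by (\ref{e}), and we find
\begin{equation}
\frac{d\,y^2}{d\ell}\le\frac{\max(\partial_\ell U,0)}{U_\eta}\,y^2+Cy(y+\nu_m).
\end{equation}
If $T_s=T_0$ the quotient is bounded, because $U$ decreases near its zero; a favourable sign of this kind is also exploited in \cite{Speck}. If $T_s=T_*$ the quotient is at most $1/\ell+C$, because the zero is simple. In both cases
\begin{equation}
\frac{d}{d\ell}\left(\ell^{-1/2}e^{-C\ell}y\right)\le C\nu_m\ell^{-1/2}.
\end{equation}
Since $\Delta$ is smooth and vanishes at $T_s$, we have $\ell^{-1/2}y\to0$ as $\ell\to0$. Integration gives $y\le C\nu_m\ell$, which proves (\ref{apriori}).

We can now establish (A). Let $\bar w$ be a development on $J$, so that $\mathcal R=0$. A second development with the same datum at $T_s$ has $\nu_m=0$. It equals the first as long as it is $\kappa$-close to it, and hence everywhere. This is uniqueness, in both directions.

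Next take a datum at $T_0$ close to that of $\bar w$, and $\eta=0$. Since $H^4\subset C^2$, Eq.~(\ref{apriori}) with $m=4$ and a continuity argument keep $\|z-\bar z\|_{C^2}$ below $\kappa/2$ on the whole interval of existence. Then (\ref{apriori}) bounds all the spatial derivatives of $z$, and hence of $b$, while (\ref{system}) bounds the time derivatives. The development therefore extends smoothly to the end of its interval. If that end were smaller than $T_*$, the local existence theorem would prolong it. The junction would be smooth, because (\ref{system}) determines all time derivatives from the data. Thus $\mathcal O$ is open, and (\ref{apriori}) shows that $\Phi$ is continuous.

Take now a datum at $T_*$ close to that of $\bar w$. For small $\eta>0$ the same argument gives a development for $U_\eta$ on the whole of $J$, with all derivatives bounded uniformly in $\eta$. By the Arzel\`a--Ascoli theorem a subsequence converges, as $\eta\to0$, to a development for $U$ which obeys (\ref{apriori}). Hence $\Phi(\mathcal O)$ is open and $\Phi^{-1}$ is continuous.

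Finally, for an arbitrary datum at $T_*$, let $\bar w$ be independent of time and equal to the initial value of $w$. Shorten $J$ so that $e^{2\bar r}>U$. Then $\nu_4$ is bounded, and the right-hand side of (\ref{apriori}) is small for $\ell\le\ell_0$, uniformly in $\eta$. The same limit gives a development on $[T_*-\ell_0,T_*]$. This completes the proof of (A).

\section{Two weighted inequalities}

Beyond the transition we put $t=T-T_*\in[0,t_1]$ and $\mu(t)=-U(T)$. Thus $\mu(0)=0$, $\mu'(0)>0$, and $\mu>0$ for $t>0$. The density now obeys a degenerate elliptic equation, while the gravitational waves still obey hyperbolic ones. We need estimates for both with a common weight. The method is Carleman's \cite{Hormander}; for uniformly elliptic operators, sources in divergence form were treated in \cite{IP}.

For parameters $L\ge1$ and $\tau\ge1$ let
\begin{equation}
\psi=\tau e^{-Lt},\qquad \phi=\int_0^t\psi\,dt',\qquad
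\|f\|_\phi^2=\int_0^{t_1}\psi\,e^{-2\phi}\|f(t)\|^2dt,
\end{equation}
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(d^3x)$. The symbol $\partial f$ denotes the spatial gradient. All the unknowns in this section vanish near $t=t_1$ and, if $\mathcal B$ is a ball, near its boundary. Constants $C$ and $c>0$ are independent of $L$ and $\tau$, while $C_L$ may depend on $L$. We always take $\tau\ge\tau_0(L)$, so that $\psi$ is as large as needed.

The first inequality is elementary. Let $\partial_t\Xi+S^i\partial_i\Xi=\mathcal G$, where $\Xi$ and the symmetric matrices $S^i$ are of class $C^1$. Then
\[
\frac{d}{dt}\left(\psi^2e^{-2\phi}\|\Xi\|^2\right)\le e^{-2\phi}\left[(-2\psi^3+C\psi^2)\|\Xi\|^2+2\psi^2\|\Xi\|\,\|\mathcal G\|\right]
\le e^{-2\phi}\left[-\tfrac12\psi^3\|\Xi\|^2+\psi\|\mathcal G\|^2\right],
\]
and therefore
\begin{equation}
\|\psi\Xi\|_\phi^2\le2\|\mathcal G\|_\phi^2+2\tau^2\|\Xi(0)\|^2 .
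\label{hyp}
\end{equation}

For the second inequality, let $u\in C^2$ and $F\in C^1$ satisfy
\begin{equation}
u_{tt}+\mu\,\partial_i\left(A^{ij}\partial_ju+F^i\right)=f,
\label{tricomi}
\end{equation}
where $A$ is symmetric, positive definite and of class $C^1$. We claim that, for all sufficiently large $L$,
\begin{equation}
\|u_t\|_\phi^2+\|\psi u\|_\phi^2+\|\partial u\|_\phi^2\le
\frac CL\|F_t\|_\phi^2+\frac{C_L}{\tau}\|f\|_\phi^2
+C_L\tau^3\left(\|u(0)\|^2+\|u_t(0)\|^2+\|F(0)\|^2\right).
\label{carleman}
\end{equation}
The essential point is that $\partial u$ is controlled on the left, while $\partial u(0)$ does not appear on the right.

To prove the claim, put $v=e^{-\phi}u$. Equation (\ref{tricomi}) becomes
\begin{equation}
e^{-\phi}f=M+S+\mu\,\partial_i(e^{-\phi}F^i),\qquad
M=2\partial_t(\psi v),\qquad S=v_{tt}+(\psi^2+L\psi)v+\mu\,\partial_i(A^{ij}\partial_jv).
\label{split}
\end{equation}
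We multiply by $M$ and integrate. Using $\psi'=-L\psi$, integration by parts gives
\begin{eqnarray}
\int\langle v_{tt},M\rangle\,dt&=&\int\psi\left(3L\|v_t\|^2-L^3\|v\|^2\right)dt+\ldots,\nonumber\\
\int\langle(\psi^2+L\psi)v,M\rangle\,dt&=&L\int\psi^3\|v\|^2dt+\ldots,\label{three}\\
\int\langle\mu\,\partial_i(A^{ij}\partial_jv),M\rangle\,dt&=&\int\psi\left\langle\left[(\mu'+L\mu)A^{ij}+\mu A^{ij}_t\right]\partial_iv,\partial_jv\right\rangle dt .\nonumber
\end{eqnarray}
The dots stand for terms at $t=0$, which are bounded by $C_L\tau^3(\|u(0)\|^2+\|u_t(0)\|^2)$. The third line has no boundary term, because $\mu(0)=0$.

By the properties of $\mu$, the function $\mu'+L_1\mu$ is positive on $[0,t_1]$ for some $L_1$. Hence, for large $L$, the matrix in the third line is at least $c(1+L\mu)$ times the identity. For large $\tau$ the negative term in the first line is absorbed by half of the second line.

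The term containing $F$ is integrated by parts in space and in time, again with no boundary term:
\begin{eqnarray}
&&\left|\int\langle\mu\,\partial_i(e^{-\phi}F^i),M\rangle\,dt\right|
=2\left|\int\psi e^{-\phi}\langle\mu'F^i+\mu F_t^i-\mu\psi F^i,\partial_iv\rangle\,dt\right|\nonumber\\
&&\qquad\le\frac c2\int\psi(1+L\mu)\|\partial v\|^2dt+C\|F\|_\phi^2+\frac CL\left(\|F_t\|_\phi^2+\|\psi F\|_\phi^2\right).
\end{eqnarray}
We may assume $\psi^2\ge L$, so that $\|F\|_\phi^2\le L^{-1}\|\psi F\|_\phi^2$. The norm $\|\psi F\|_\phi$ is estimated by (\ref{hyp}) with $\Xi=F$ and $S^i=0$. Lastly,
\[
\int\left(\langle e^{-\phi}f,M\rangle-\|M\|^2\right)dt\le\frac14\int e^{-2\phi}\|f\|^2dt\le\frac{C_L}{\tau}\|f\|_\phi^2 .
\]
Collecting these estimates and using $e^{-\phi}u_t=v_t+\psi v$, we obtain (\ref{carleman}).

\section{Dynamics beyond the boundary}

We now compare two continuations which obey a common bound, in the spirit of John's treatment of ill-posed problems \cite{John}. We say that a continuation has {\em size} at most $n$ if the $C^3$ norms of $\gamma$, $\gamma^{-1}$ and $r$ are at most $n$. The frame solves a linear ordinary differential equation with $C^2$ coefficients. Thus $e$, $K$ and $b$ are bounded in $C^2$, and $\Gamma$, $E$ and $B$ in $C^1$, in terms of $n$.

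Let $w$ and $\bar w$ be two continuations of size at most $n$ on $[0,t_1]\times\mathcal B$, possibly with different data. We denote differences by $\delta$, so that $\delta w=w-\bar w$.

If $\mathcal B$ is a ball, we put the origin at its centre and define, for $\sigma\ge1$,
\begin{equation}
\omega=\chi\,e^{-\sigma|x|^2},\qquad \chi=\chi_1(t)\chi_0(x),\qquad
\varrho=e^{-\sigma|x|^2}\,{\bf 1}_{{\rm supp}\,d\chi}.
\end{equation}
The smooth cutoff $\chi_0\ge0$ is supported in the interior of $\mathcal B$ and equals $1$ near the origin. The smooth cutoff $\chi_1\ge0$ equals $1$ on $[0,t_2]$, where $0<t_2<t_1$, and vanishes near $t_1$. If $\mathcal B=\Sigma$, we omit $\chi_0$ and the Gaussian and set $\sigma=1$. In both cases
\begin{equation}
|\omega_t|\le C\varrho,\qquad |\partial\omega|\le C(\sigma\omega+\varrho),\qquad |\partial\omega_t|\le C\sigma\varrho,
\end{equation}
and all second derivatives of $\omega$ are bounded by $C\sigma^2(\omega+\varrho)$. We put $\Omega=\omega|\delta w|$. The constants below, including those in the symbol $O$, may depend on $n$, $U$, the domain and the cutoffs. They do not depend on $\sigma$ or on the two solutions.

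We begin with the density. Put $\beta=N^2e^{-2r}$. Equations (\ref{e}), (\ref{dN}) and the trace of (\ref{K}) show that $r_{tt}+\mu\beta\,e_ab_a$ is a smooth function of $t$ and $w$. Moreover,
\begin{equation}
\delta(\beta e_ab_a)=\partial_i(\beta e_a^i\,\delta b_a)+O(|\delta w|),\qquad
\delta b_a=e_a\delta r+\delta e_a^j\,\partial_j\bar r .
\label{db}
\end{equation}
The first derivatives of $\delta r$ are $O(|\delta w|)$, by (\ref{e}) and (\ref{db}). It follows that (\ref{tricomi}) holds with
\begin{equation}
u=\omega\,\delta r,\qquad A^{ij}=\beta\gamma^{ij},\qquad F^i=\omega\beta e_a^i\,\delta e_a^j\,\partial_j\bar r,
\end{equation}
and that
\begin{equation}
|f|\le C\sigma^2(\Omega+\varrho),\qquad |F_t|\le C(\Omega+\varrho).
\label{sources}
\end{equation}
For the last bound we used the evolution equation of the frame.

The equation for $K$ contains second derivatives of the density, which (\ref{carleman}) does not control. We remove them by introducing
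\begin{equation}
Y_b=\omega\int_0^t\delta(e_bN)\,dt',\qquad Z_{ab}=\omega\,\delta K_{ab}-e_aY_b .
\end{equation}
The integral is bounded in $C^2$, and its integrand is $O(|\delta w|)$ by (\ref{dN}). From (\ref{K}) we have $\partial_t\delta K_{ab}=e_a\,\delta(e_bN)+O(|\delta w|)$. The first term on the right cancels in the derivative of $Z$, and we are left with
\begin{equation}
|Y_t|\le C(\Omega+\varrho),\qquad |Z_t|\le C\sigma(\Omega+\varrho)+C|\partial Y| .
\end{equation}
Together with (iii), this shows that
\begin{equation}
\Xi=(\omega\,\delta e,\ \omega\,\delta\Gamma,\ \omega\,\delta E,\ \omega\,\delta B,\ Y,\ Z)
\end{equation}
solves a symmetric hyperbolic system whose source satisfies
\begin{equation}
|\mathcal G|\le C\sigma(\Omega+\varrho)+C|\partial Y| .
\label{G}
\end{equation}

It remains to estimate $\partial Y$. Since $\delta K_{ab}$ is symmetric, the definition of $Z$ gives both the divergence and the curl of $Y$:
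\begin{equation}
e_aY_a=\omega\,\delta\theta-Z_{aa},\qquad e_aY_b-e_bY_a=Z_{ba}-Z_{ab}.
\end{equation}
Two integrations by parts give
\[
\sum_{a,b}\|e_aY_b\|^2=\|e_aY_a\|^2+\frac12\sum_{a,b}\|e_aY_b-e_bY_a\|^2+O(\|Y\|\,\|\partial Y\|),
\]
and hence $\|\partial Y\|\le C(\|\omega\,\delta\theta\|+\|\Xi\|)$. From $\theta=-Nr_t$ we get $|\omega\,\delta\theta|\le C(|u_t|+|u|+\varrho)$. From (\ref{db}) we get $|\omega\,\delta b|\le C(|\partial u|+\sigma|u|+|\Xi|+\varrho)$. Finally, $\omega\,\delta K_{ab}=Z_{ab}+e_aY_b$. Thus, on each slice,
\begin{equation}
\|\Omega\|+\|\partial Y\|\le C\left(\|u_t\|+\|\partial u\|+\sigma\|u\|+\|\Xi\|+\|\varrho\|\right).
\label{slice}
\end{equation}

The estimates now close. Define
\begin{equation}
\mathcal N^2=\|u_t\|_\phi^2+\|\psi u\|_\phi^2+\|\partial u\|_\phi^2+\|\Xi\|_\phi^2 .
\end{equation}
At $t=0$ we have $N=1$ and $Y=0$. The initial norms of $u$, $u_t$, $F$ and $\Xi$ are therefore bounded by $C\|\delta z(0)\|$, and $\delta b(0)$ does not enter. If $\psi\ge\sigma$, inserting (\ref{sources}), (\ref{G}) and (\ref{slice}) into (\ref{hyp}) and (\ref{carleman}) gives
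\begin{equation}
\mathcal N^2\le\left(\frac CL+\frac{C_L\sigma^4}{\tau}\right)\left(\mathcal N^2+\|\varrho\|_\phi^2\right)+C_L\tau^3\|\delta z(0)\|^2 .
\end{equation}
We fix $L$ so that $C/L\le1/4$. There is then a constant $C_1$ such that
\begin{equation}
\mathcal N^2\le\|\varrho\|_\phi^2+C\tau^3\|\delta z(0)\|^2\qquad{\rm for\ all}\ \ \tau\ge C_1\sigma^4 .
\label{master}
\end{equation}

Suppose first that $\mathcal B=\Sigma$ and that the data agree. Then $\|\varrho\|_\phi^2\le Ce^{-2\phi(t_2)}$. For every $t_3<t_2$, Eqs.~(\ref{slice}) and (\ref{master}) give
\[
\int_0^{t_3}\|\delta w\|^2dt\le Ce^{-2[\phi(t_2)-\phi(t_3)]}.
\]
The right-hand side tends to zero as $\tau\to\infty$. Since $t_2<t_1$ is arbitrary, (B) follows. No smallness of $t_1$ has been used.

Suppose next that $\mathcal B$ is a ball, and take $\tau=C_1\sigma^4$. On the support of $d\chi$, either $|x|$ is bounded away from zero or $t\ge t_2$. Hence $\|\varrho\|_\phi\le Ce^{-c\sigma}$. The spatial Fourier transform of $v=e^{-\phi}u$ satisfies
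\[
|\xi|\,|\hat v(0,\xi)|^2\le2\int_0^{t_1}|\xi|\,|\hat v|\,|\hat v_t|\,dt\le C\int_0^{t_1}\left(\|\partial v\|^2+\|v_t\|^2\right)dt\le C\mathcal N^2 .
\]
We conclude that, for all $\xi\in\mathbb R^3$ and all $\sigma\ge1$,
\begin{equation}
|\xi|^{1/2}\left|\int\chi_0\,e^{-\sigma|x|^2-i\xi\cdot x}\,\delta r(0,x)\,d^3x\right|
\le C\left(\sigma^6\|\delta z(0)\|+e^{-c\sigma}\right).
\label{key}
\end{equation}
This inequality involves only the two data at the transition. It requires the difference of their densities to be smoother than the right-hand side alone would guarantee.

\section{The obstruction}

To prove (C), choose a countable dense set of points $x_j\in\Sigma$. For large integers $n$, let $\mathcal C_{j,n}$ be the set of data having a continuation of size at most $n$, with $t_1=1/n$, over the ball of radius $1/n$ centred at $x_j$. Every datum having any continuation belongs to one of these countably many sets. It suffices to show that each of them is nowhere dense.

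Suppose that the closure of $\mathcal C_{j,n}$ contains a nonempty open set $\mathcal V\subset\mathcal C$, and put the origin at $x_j$. Inequality (\ref{key}) holds with fixed constants for all pairs in $\mathcal C_{j,n}$. Both its sides are continuous functions of the data, so it holds for all pairs in $\mathcal V$. We shall violate it by adding a short density wave which satisfies the constraints exactly.

Fix $(\gamma,K)\in\mathcal V$ and a nonzero $\xi\in\mathbb Z^3$. For positive integers $\lambda$ put $f_\lambda=-\lambda^{-2}\cos(\lambda\xi\cdot x)$. The Ricci identity gives
\begin{equation}
D^j\left(D_iD_jf_\lambda-\gamma_{ij}D^lD_lf_\lambda\right)=R_{ij}D^jf_\lambda .
\end{equation}
We cancel the right-hand side by solving
\begin{equation}
D^j\Pi_{ij}=-R_{ij}D^jf_\lambda,\qquad \Pi_{ij}=D_i\zeta_j+D_j\zeta_i .
\end{equation}
The operator acting on $\zeta$ is elliptic and self-adjoint, and its kernel consists of the Killing fields. The source is the divergence of a symmetric tensor and is therefore orthogonal to this kernel. Hence there is a solution with $\|\Pi\|_{H^{m+1}}\le C_m\|f_\lambda\|_{H^{m+1}}\le C_m\lambda^{m-1}$ for all $m\ge0$. In particular, $\|\Pi\|_\infty\le C\|\Pi\|_{H^1}^{1/2}\|\Pi\|_{H^2}^{1/2}\le C\lambda^{-1/2}$.

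The tensor
\begin{equation}
K^{(\lambda)}_{ij}=D_iD_jf_\lambda+\Pi_{ij}-\tfrac12\gamma_{ij}\,{\rm tr}\,\Pi
\end{equation}
then satisfies the first constraint (\ref{constraints}), which is linear in $K$. It has the form
\begin{equation}
K^{(\lambda)}_{ij}=\xi_i\xi_j\cos(\lambda\xi\cdot x)+\ldots,
\end{equation}
with a remainder which is $O(\lambda^{-1})$ in $L^2$ and $O(\lambda^{-1/2})$ uniformly. Moreover,
\begin{equation}
\|K^{(\lambda)}\|_{H^m}\le C_m\lambda^m,\qquad \|{\rm curl}\,K^{(\lambda)}\|\le C\lambda^{-1}.
\label{wave}
\end{equation}
The last bound holds because the curl of a Hessian contains only first derivatives of the function.

For small $\alpha$, the pair $(\gamma,K+\alpha K^{(\lambda)})$ belongs to $\mathcal C$. Making one such perturbation if necessary, with $\lambda$ large and fixed, we may assume that $K(0)\neq0$. The quadratic form $\theta\gamma^{ij}-K^{ij}$ is then nonzero at the origin. We can therefore choose $\xi\in\mathbb Z^3$ so that
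\begin{equation}
q(x)=\frac{(\theta\gamma^{ij}-K^{ij})\,\xi_i\xi_j}{3\varepsilon}
\end{equation}
does not vanish at $x=0$. We now let $\lambda\to\infty$, with
\begin{equation}
\alpha=e^{-(\ln\lambda)^2},\qquad \sigma=\lambda^{1/20}.
\end{equation}
By (\ref{wave}), the perturbed data converge to $(\gamma,K)$ in $C^\infty$, and so eventually lie in $\mathcal V$.

Compare them with $(\gamma,K)$. We have $\delta e=\delta\Gamma=0$, and Eqs.~(\ref{constraints}), (\ref{variables}) and (\ref{wave}) give
\begin{equation}
\|\delta z\|\le C\alpha,\qquad \|\delta r-\alpha\,q\cos(\lambda\xi\cdot x)\|\le C\alpha\lambda^{-1}.
\end{equation}
We apply (\ref{key}) at the wave vector $\lambda\xi$. The oscillating part of $\cos(\lambda\xi\cdot x)\,e^{-i\lambda\xi\cdot x}$ contributes $O(\lambda^{-1})$, after one integration by parts. The integral in (\ref{key}) thus equals
\[
\frac\alpha2\int\chi_0\,q\,e^{-\sigma|x|^2}d^3x+O(\alpha\lambda^{-1})
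=\frac\alpha2\,q(0)\left(\frac\pi\sigma\right)^{3/2}(1+o(1)).
\]
After division by $\alpha$, inequality (\ref{key}) becomes
\begin{equation}
\lambda^{17/40}\le C\left(\lambda^{12/40}+e^{(\ln\lambda)^2-c\lambda^{1/20}}\right),
\end{equation}
which is false for large $\lambda$.

Each $\mathcal C_{j,n}$ is therefore nowhere dense. By (A), $\Phi$ is a homeomorphism between open subsets of $\mathcal C$, so the preimage of the union of these sets is meagre in $\mathcal O$. This proves (C).

\section{Cosmology}

In the model of \cite{GKMP} one has
\begin{equation}
U(T)=\Lambda^2\,\frac{1-(1+k)\cos^2\vartheta}{\sin^4\vartheta},\qquad
\vartheta=\frac32\sqrt{\Lambda(1+k)}\;T,\qquad 0<k<1 .
\end{equation}
This function is positive between two simple zeros $T_3<T_4$, at which $\cos\vartheta=\pm(1+k)^{-1/2}$. They are exchanged by the symmetry $\vartheta\to\pi-\vartheta$, so it is enough to consider $T_*=T_4$, where (\ref{zero}) holds.

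The trajectories which leave the tachyon phase and run into a big brake are those of the bundles $f^{III}$ and $f^{IV}$ and the separatrix $\chi$, in the notation of \cite{GKMP}. Each of them reaches a corner with finite, positive $\varepsilon$. Choose a level $T_0$ on such a trajectory, in the tachyon phase and after the last turning point of the field. From there on
\begin{equation}
\frac{d\varepsilon}{dT}=-3\sqrt{\varepsilon}\,\sqrt{\varepsilon^2-U(T)},
\end{equation}
with $\varepsilon^2>U$ up to and including $T_4$. This equation is regular, so the Friedmann solution, with its spatial sections compactified to a torus, is a development on $[T_0,T_4]$. Its datum belongs to $\mathcal O$.

We obtain the following picture, for every $k\in(0,1)$ and for every one of these trajectories. {\em All sufficiently small smooth perturbations of its data which satisfy the constraints reach the transition with smooth metric, finite positive density, zero pressure and bounded curvature. None of them has two different continuations. A generic one has no continuation at all, even locally.} The Friedmann solution itself belongs to the exceptional set.

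In particular, this applies to the evolutions of type III, which pass the observational tests of \cite{KG} and have no instability in their past. The curvature gives no warning of the breakdown. By (A), the universes which cannot be continued may be chosen as close as we like to the Friedmann one, in any finite number of derivatives, up to and including the transition.

We have made no assumption on the sign of $\theta$, so the results also hold with time reversed. Consider the trajectories which enter the tachyon phase regularly through a corner, such as those of $f^{I}$ and $f^{IV}$. Their generic perturbations can be traced back to that corner, and have no pseudo-tachyon past.

The mechanism has a simple heuristic description, which plays no part in the proofs. If the coefficients in (\ref{tricomi}) are frozen, a density mode of physical wave number $Q$ obeys Airy's equation and grows like
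\begin{equation}
\exp\left(\frac{2\sqrt{|U'(T_*)|}}{3\varepsilon}\,Q\,t^{3/2}\right).
\end{equation}
The Fourier coefficients of a generic smooth function decay too slowly to compensate this factor for any $t>0$. Statement (C) shows that neither the nonlinear terms nor the coupling to gravitational waves removes the difficulty.

\section{Final considerations: what replaces the crossing}

Our results concern the classical equations (\ref{field}), taken at all wavelengths. Genericity is meant in the sense of Baire, in the space of smooth data. Statement (C) gives no information on special classes such as real-analytic data, and it does not exclude continuations rougher than $C^3$. In an effective theory with a short-distance cutoff, it indicates that the fate of the universe after the transition depends on the terms omitted from the action.

There is, however, a prescription which works for every smooth solution and needs no new Lagrangian. Let $(\gamma,K)$ be the datum reached at $T_*$. By the last part of (A), the datum $(\gamma,-K)$ has a unique development towards $T<T_*$. We orient time in this development along decreasing $T$, so that its extrinsic curvature at $T_*$ becomes $K$, and attach it to the original spacetime.

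The metric and the extrinsic curvature match on the junction, so there is no surface layer. The Weyl tensor matches by (\ref{variables}). The energy-momentum tensor matches as well, since it is even in $dT$. The curvature is therefore continuous, and the Einstein equations hold across the junction. Only the normal derivative of the tachyon jumps, from $+1$ to $-1$. Its equation of motion acquires a surface term, like that of a particle bouncing elastically off a wall.

With this prescription the field stays in the region $U\ge0$, where $|p|\le\varepsilon$. The pressure cannot then diverge at finite density, and there is no big brake. In a homogeneous universe both the crossing and the reflection are available. For a generic smooth inhomogeneous universe, only the reflection is.

\end{document}
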